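\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{remark}
\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{coro}[theo]{\bf Corollary}
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{defi}{\bf Definition}[section]
\newtheorem{exam}{\bf Example}[section]
\newtheorem{rem}{\bf Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\bp}{\mathbf p}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[A Dichotomy for Dynamical Frames]{Paradoxical Frame Representations and a Dichotomy for Dynamical Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C15, 47A15, 47A13, 43A17, 20M14}
\keywords{Dynamical frames, commutative semigroups, frame representation, disjoint frames, quotient module, Douglas--Foias problem}

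\begin{abstract}
The frame generators of a single operator are unique up to equivalence, but Dan, Guo and Li recently showed that uniqueness can fail for commuting tuples. We prove that every countable commutative cancellative semigroup exhibits one of two opposite behaviors, and that an elementary order condition decides which. If divisibility in the semigroup is total up to one fixed element, then the frame generators of every representation are unique up to a fixed delay. In that case every frame representation by surjective operators is central and generates a maximal abelian algebra. Every other semigroup has a frame representation $\pi$ by surjective operators that is equivalent to $\pi\oplus\pi$, through an operator as close to unitary as we wish. This representation has a continuum of pairwise disjoint frame generators. No finite generation or normality of the semigroup is assumed, and the second alternative is new already for two commuting operators. It gives, for each $k\geq2$, a nonzero quotient module $Q$ of $H^2(\mathbb D^k)$ that is almost isometrically similar to $Q\oplus Q$.
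\end{abstract}

\maketitle

\section{Introduction}

In dynamical sampling \cite{ADK,ACMT} an unknown vector $x$ in a Hilbert space $H$ evolves under known operators and is observed by a fixed sensor $\xi\in H$. When the times form a semigroup $\cS$, the data are the numbers $\langle \pi(s)^*x,\xi\rangle$, where $\pi:\cS\to B(H)$ is a unital representation. They determine $x$ stably exactly when $\{\pi(s)\xi\}_{s\in\cS}$ is a {\it frame}, that is, when
$$
C_1\|x\|^2\leq\sum_{s\in\cS}|\langle x,\pi(s)\xi\rangle|^2\leq C_2\|x\|^2\qquad(x\in H)
$$
for some $C_1,C_2>0$. One then calls $\xi$ a {\it frame vector} and $\pi$ a {\it frame representation}. A {\it Bessel vector} is required to satisfy only the upper estimate.

Two frame vectors $\xi,\eta$ are {\it equivalent} if $\eta=A\xi$ for an invertible $A$ in the commutant $\pi(\cS)'$, and $\pi$ is {\it central} if all of its frame vectors are equivalent. At the other extreme, $\xi$ and $\eta$ are {\it disjoint}, in the sense of Han and Larson \cite{HL}, if $\xi\oplus\eta$ is a frame vector for $\pi\oplus\pi$. Equivalent sensors produce the same space of data sequences. With disjoint sensors, two unrelated states can both be recovered from the sum of their data.

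Every frame representation is central when $\cS$ is an abelian group \cite{HL}, and Christensen, Hasannasab and Philipp \cite{CHP} proved the same for $\cS=\mathbb Z_+$. Pairs of commuting operators were considered in \cite{ACCP,BC}. Bailey, Han, Kornelson, Larson and Liu \cite{BHKLL} asked how much of the one-operator theory survives for general semigroups, and in particular for commutative ones. They conjectured that in the commutative case the algebra $\cA_\pi$ generated by a frame representation in the weak operator topology is always maximal abelian; see also \cite{Ch}.

It is stated in \cite[Theorem 3.4]{BHKLL} that all frame representations of $\mathbb Z_+^k$ are central. However, Dan, Guo and Li \cite{DGL} have constructed a noncentral one for every $k\geq2$ (we locate the discrepancy in Remark \ref{gap}). This also answered the problem of Douglas and Foias \cite{DF}, who had proved that unitarily equivalent quotient modules of $H^2(\mathbb D^k)$ are equal and had asked about similar ones. The example in \cite{DGL} comes from an invariant subspace of the Bergman space, and its two synthesis operators differ by an operator of rank one. So two questions remain. How far can uniqueness fail? Which semigroups retain the one-operator theory?

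This paper answers both questions by one dichotomy. We call a countable commutative cancellative semigroup {\it almost totally ordered} if it has an element $c$ such that, for all $s$ and $t$, either $s$ divides $tc$ or $t$ divides $sc$. Our main result, Theorem \ref{main}, says the following.

{\it If $\cS$ is almost totally ordered, there is a delay $s_0\in\cS$ such that $\pi(s_0)\eta\in\cA_\pi\xi$ for all frame vectors $\xi,\eta$ of every frame representation $\pi$. If it is not, then $\cS$ has a frame representation $\pi$ by surjective operators that is equivalent to $\pi\oplus\pi$.}

Surjectivity of $\pi(s)$ means that recovery is still stable when sampling starts only at time $s$. For representations with this property we obtain an exact classification: all of them are central, and all of them satisfy the conjecture of \cite{BHKLL}, if and only if $\cS$ is almost totally ordered. In the second alternative the failure is total. There is a continuum of pairwise disjoint frame vectors, and the commutant is isomorphic to the algebra of $2\times2$ matrices over itself. For $\mathbb Z_+^k$ it follows that the rigidity theorem of Douglas and Foias has no stable version, since two quotient modules can be almost unitarily equivalent and almost orthogonal at once. The dichotomy is not governed by the number of variables. Both alternatives occur among subsemigroups of $\mathbb Q_+$.

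Section 2 treats the first alternative by combining the duality argument of Sarason \cite{Sa} with the half-space theory of Helson and Lowdenslager \cite{HLo}. The main work is in Section 3. A general semigroup offers no domain of holomorphy and no Bergman space, so we build the model space directly from trigonometric polynomials. The polynomials are relatives of Riesz products. The idea of reproducing a given modulus at very high frequencies is familiar from the theory of dual algebras \cite{ABFP,BW}, although no result of that theory is used. Section 4 contains the dichotomy and its consequences.

\section{Almost Totally Ordered Semigroups}

From now on $\cS$ is a countable unital commutative semigroup with cancellation, written additively, and $\cG=\cS-\cS$ is its group of differences. Representations act on nonzero Hilbert spaces. Two representations are {\it equivalent} if a bounded invertible operator intertwines them. For $g,h\in\cG$ we write $g\leq h$ if $h-g\in\cS$. This is a translation invariant preorder, and every finite subset of $\cG$ has an upper bound in $\cS$. The intervals $[g,h]=\{k:g\leq k\leq h\}$ may be infinite.

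Integrals and $L^p$ spaces refer to the Haar probability measure on the compact dual group of $\cG$, and $\|f\|$ is the $L^2$ norm. The character given by $g\in\cG$ is denoted by $z^g$, and the {\it spectrum} $\spec f$ is the support of $\hat f$. A {\it polynomial} is a function with finite spectrum, and $\cP(E)$ is the space of polynomials with spectrum in $E$. We identify $\ell^2(\cS)$ with $H^2=\{f\in L^2:\spec f\subseteq\cS\}$, so that the regular representation is $\lambda(s)f=z^sf$. Let $P$ be the orthogonal projection of $L^2$ onto $H^2$, and let $H^\infty=H^2\cap L^\infty$.

A representation $\pi$ extends linearly to $\cP(\cS)$. The analysis operator of a Bessel vector $\xi$ is $\Theta_\xi x=\sum_s\langle x,\pi(s)\xi\rangle z^s$, and
$$
\Theta_\xi^*1=\xi,\qquad \Theta_\xi^*\lambda(s)=\pi(s)\Theta_\xi^*.
$$
A Bessel vector $\xi$ is a frame vector exactly when $\Theta_\xi^*$ is onto. Frame vectors $\xi,\eta$ are equivalent exactly when $\ker\Theta_\xi^*=\ker\Theta_\eta^*$. A closed subspace $K\neq\{0\}$ of $H^2$ that is invariant under every $\lambda(s)^*$ is a {\it model space}, or {\it quotient module}. The compression $\lambda_K(s)=(\lambda(s)^*|_K)^*$ is then a frame representation, and the projection of $1$ onto $K$ is a frame vector whose analysis operator is the inclusion of $K$ (cf.\ \cite[Section 2]{BHKLL}).

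Let $\psi\in H^\infty$. Convolving $\psi$ with the Fej\'er kernels $|F_k|^{-1}|\sum_{g\in F_k}z^g|^2$ of a F{\o}lner sequence $(F_k)$ gives uniformly bounded $p_k\in\cP(\cS)$ that converge to $\psi$ in $L^2$. Hence
\begin{equation}\label{fejer}
\|(p_k-\psi)f\|\to0\qquad(f\in L^2).
\end{equation}
If $\pi$ has a frame vector $\xi$, then $\pi(p_k)\Theta_\xi^*f\to\Theta_\xi^*(\psi f)$ for $f\in H^2$. So $\pi(p_k)$ converges strongly to an operator $\pi(\psi)\in\cA_\pi$, and $\pi(\psi)\xi=\Theta_\xi^*\psi$.

\begin{defi}
The semigroup $\cS$ is {\it almost totally ordered} if there is $c_0\in\cS$ such that every $d\in\cG$ satisfies $d\leq c_0$ or $-d\leq c_0$.
\end{defi}

Writing $d=s-t$, we see that this is the condition of the introduction. A {\it half-space} is a subsemigroup $\cV$ of $\cG$ with $\cV\cup(-\cV)=\cG$.

\begin{lem}\label{half}
$\cS$ is almost totally ordered if and only if there are a half-space $\cV$ and an element $c\in\cS$ such that $c+\cV\subseteq\cS\subseteq\cV$.
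\end{lem}

\begin{proof}
Sufficiency is clear, and so is necessity when $\cS$ is a group. Otherwise we add a noninvertible element to $c_0$ and assume that $-c_0\notin\cS$. Let $\cV$ be maximal among the subsemigroups of $\cG$ that contain $\cS$ and omit $-c_0$. If neither $g$ nor $-g$ were in $\cV$, then $-c_0=v+mg=v'-ng$ for some $v,v'\in\cV$ and $m,n\geq1$. This would give $-c_0=nv+mv'+(m+n-1)c_0\in\cV$. So $\cV$ is a half-space.

Let $g\in\cV$ and $d=g+2c_0$. If $d\leq c_0$, then $-c_0=(c_0-d)+g\in\cV$, which is false. Hence $-d\leq c_0$, that is, $g+3c_0\in\cS$. Take $c=3c_0$.
\end{proof}

The next lemma is essentially classical \cite{HLo,Sa}. We give the proof because our half-spaces may contain nontrivial subgroups.

\begin{lem}\label{sarason}
Let $\cV$ be a half-space, and let $N$ be a closed subspace of $L^2$ with $z^gN\subseteq N$ for all $g\in\cV$.
\begin{itemize}
\item[(i)] If $\phi\in L^2$ and $\dist(p\phi,N)\leq\kappa\|p\|$ for all $p\in\cP(\cV)$, then $\phi+N$ contains a bounded function.
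\item[(ii)] If $N\neq\{0\}$, then $N$ contains a nonzero bounded function.
\end{itemize}
\end{lem}

\begin{proof}
Put $\mathcal U=\cV\cap(-\cV)$. A real polynomial $w$ can be written as $w_0+w_++\overline{w_+}$, with $w_0\in\cP(\mathcal U)$ real and $w_+\in\cP(\cV\setminus\mathcal U)$. Let $a_w=\exp(w_0+2w_+)$. Then $|a_w|=e^w$, and $a_w$ and $1/a_w$ are uniform limits of elements of $\cP(\cV)$. Since $\cV+(\cV\setminus\mathcal U)$ omits $0$, we also have $\int a_w=\int e^{w_0}\geq\exp\int w$.

(i) Let $h\perp N$. Then $h/\overline{a_w}\perp N$, and so
$$
|\langle\phi,h\rangle|^2=|\langle a_w\phi,h/\overline{a_w}\rangle|^2\leq\kappa^2\int\omega\int\frac{|h|^2}{\omega},\qquad\omega=e^{2w}.
$$
This inequality extends to all continuous $\omega>0$ by uniform approximation. It then extends to $\omega=|h|+\varepsilon$, which is a limit, in $L^1$ and almost everywhere, of continuous functions $\geq\varepsilon$. Letting $\varepsilon\to0$ gives $|\langle\phi,h\rangle|\leq\kappa\|h\|_1$. By the Hahn--Banach theorem there is $\psi\in L^\infty$ with $\langle\psi,h\rangle=\langle\phi,h\rangle$ for all $h\perp N$. Thus $\psi\in\phi+N$.

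(ii) Let $0\neq f\in N$. Choose real polynomials $w_k\leq0$ that converge to $-\log(1+\varepsilon|f|)$ in $L^1$ and almost everywhere, and let $a$ be a weak* cluster point of $(a_{w_k})$. Then $af\in N$, and $af$ is bounded because $|a|\leq(1+\varepsilon|f|)^{-1}$. Moreover $\int a\geq\exp(-\varepsilon\|f\|_1)$, so the measure of $\{a=0\}$ is at most $\varepsilon\|f\|_1$. Hence $af\neq0$ for small $\varepsilon$.
\end{proof}

\begin{theo}\label{tame}
Suppose that $c+\cV\subseteq\cS\subseteq\cV$ for a half-space $\cV$. Let $\pi$ be a frame representation of $\cS$ with a frame vector $\xi$.
\begin{itemize}
\item[(i)] For every Bessel vector $\eta$ there is $\psi\in H^\infty$ with $\pi(2c)\eta=\pi(\psi)\xi$.
\item[(ii)] $\pi(2c)A\in\cA_\pi$ for every $A\in\pi(\cS)'$.
\item[(iii)] If $\pi(c)$ is injective, then $\pi$ is central.
\item[(iv)] If $\pi(c)$ is surjective, then it is invertible, $\pi$ is central, and $\cA_\pi$ is maximal abelian.
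\end{itemize}
Moreover, every nonzero closed invariant subspace of $\lambda$ contains a nonzero bounded function.
\end{theo}

\begin{proof}
For a closed invariant subspace $M$ of $\lambda$, let $N$ be the closed span of the spaces $z^gM$, $g\in\cV$. Then $z^cN\subseteq M\subseteq N$. So the last assertion follows from Lemma \ref{sarason}(ii).

(i) Take $M=\ker\Theta_\xi^*$ and choose $\phi\in H^2$ with $\Theta_\xi^*\phi=\eta$. For $p\in\cP(\cS)$ we have $\Theta_\xi^*(p\phi)=\Theta_\eta^*p$. Since $\Theta_\xi^*$ induces an isomorphism of $H^2/M$ onto $H$, there is $\kappa$ with $\dist(p\phi,M)\leq\kappa\|p\|$ for these $p$. Therefore $\dist(pz^c\phi,N)\leq\kappa\|p\|$ for $p\in\cP(\cV)$. Lemma \ref{sarason}(i) gives a bounded $\psi_0\in z^c\phi+N$. Then $\psi=z^c\psi_0$ lies in $z^{2c}\phi+M$. So $\psi\in H^\infty$ and $\pi(\psi)\xi=\Theta_\xi^*\psi=\pi(2c)\eta$.

(ii) Apply (i) to $\eta=A\xi$. The operators $\pi(2c)A$ and $\pi(\psi)$ lie in $\pi(\cS)'$ and agree at the cyclic vector $\xi$, so they are equal.

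(iii) Let $\eta$ be a frame vector. By (i), $\pi(2c)\Theta_\eta^*=\pi(\psi)\Theta_\xi^*$, and hence $\ker\Theta_\xi^*\subseteq\ker\Theta_\eta^*$. Equality follows by symmetry.

(iv) Now $\pi(4c)\xi$ is a frame vector, so (i) gives $\psi$ with $\pi(2c)\xi=\pi(\psi)\pi(4c)\xi$. As in (ii), $\pi(2c)=\pi(\psi)\pi(4c)$. Since $\pi(2c)$ is onto, $\pi(\psi)\pi(2c)=I$. Thus $\pi(2c)$ has an inverse in $\cA_\pi$. By (iii) $\pi$ is central, and by (ii) $\pi(\cS)'=\cA_\pi$.
\end{proof}

When $\cS$ is itself a half-space we may take $c=0$. This recovers the uniqueness theorems for abelian groups and for $\mathbb Z_+$.

\section{Paradoxical Frame Representations}

\begin{defi}
A frame representation $\pi$ is {\it paradoxical} if it is equivalent to $\pi\oplus\pi$.
\end{defi}

In this section we assume that $\cS$ is not almost totally ordered, and we construct such a representation. For $r\in\cS$, call $d\in\cG$ {\it $r$-remote} if $d\not\leq r$ and $-d\not\leq r$. Our assumption says that $r$-remote elements exist for every $r$. In $\mathbb Z_+^2$ they are the points far out in the second and fourth quadrants. The following facts are immediate.

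\begin{itemize}
\item[(R1)] If $d$ is $r$-remote, then so is $-d$, and $d\notin[-r,r]$.
\item[(R2)] Given $r\in\cS$ and a finite set $F\subseteq\cG$, choose $r'\in\cS$ with $r'\geq r\pm g$ for all $g\in F$. Then $[-r,r]+F\subseteq[-r',r']$. If $d$ is $r'$-remote, every element of $d+F$ is $r$-remote.
\item[(R3)] If $d$ is $r$-remote and $f\in\cP(\cS-r)$, then $\int z^df=0$.
\end{itemize}

We call a polynomial $u$ {\it $r$-inner} if the spectrum of $|u|^2-1$ consists of $r$-remote elements. By (R3), the functions in $\cP(\cS-r)$ cannot distinguish the weight $|u|^2$ from $1$. The first lemma shows that $|u|$ can nevertheless be very small on average.

\begin{lem}\label{inner}
For every $r\in\cS$ and $\varepsilon>0$ there is an $r$-inner polynomial $u$ such that
\begin{equation}\label{small}
\int|u|\varphi\leq\varepsilon\int\varphi\qquad\text{whenever }0\leq\varphi\in\cP([-r,r]).
\end{equation}
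\end{lem}

\begin{proof}
We begin with $\varepsilon=47/48$. Let $d_1$ be $2r$-remote. By (R2) we can choose $d_2$ so that $d_2$ and $d_2-d_1$ are $r$-remote, and then $d_3$ so that $d_3+jd_1+kd_2$ is $r$-remote for all integers $|j|,|k|\leq2$. The elements $2d_3-d_2$ and $2d_3-d_2-d_1$ do not both lie in $[-r,r]$, because $d_1\not\leq2r$. Pick $g_1\in\{0,d_1\}$ with $2d_3-d_2-g_1\notin[-r,r]$, and put $g_2=d_2$ and $g_3=d_3$. Then, whenever $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{three}
g_i-g_j\text{ is $r$-remote},\qquad 2g_i-g_j-g_k\notin[-r,r].
\end{equation}
Let $\zeta_i=z^{g_i}$ and $v=(\zeta_1+\zeta_2+\zeta_3)/\sqrt3$. Since $3(|v|^2-1)=\sum_{i\neq j}\zeta_i\bar\zeta_j$, the polynomial $v$ is $r$-inner.

Let $\varphi$ be as in \eqref{small}, with $\int\varphi=1$. Then $\int|v|^2\varphi=1$. The square of $\sum_{i\neq j}\zeta_i\bar\zeta_j$ is the sum of $6+\sum_{i\neq j}\zeta_i^2\bar\zeta_j^2$ and of terms $\zeta_i\bar\zeta_j$ and $(\zeta_i^2\bar\zeta_j\bar\zeta_k)^{\pm1}$ with distinct indices. By \eqref{three} the latter terms integrate to zero against $\varphi$. Thus
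$$
9\int(|v|^2-1)^2\varphi=3+\int|\zeta_1^2+\zeta_2^2+\zeta_3^2|^2\varphi\geq3.
$$
As $(|v|+1)^2\leq(\sqrt3+1)^2<8$, we get
$$
\frac13\leq8\int(|v|-1)^2\varphi=16\Big(1-\int|v|\varphi\Big).
$$
So $\int|v|\varphi\leq47/48$.

Next suppose that $u$ is $r$-inner and satisfies \eqref{small} for some $\varepsilon$. Choose a real polynomial $w$ with $|u|\leq w\leq|u|+\varepsilon/100$. Take $r'$ as in (R2) for $F=\spec w\cup\spec|u|^2$, and let $v$ be the polynomial constructed above for $r'$. The identity $|uv|^2-1=(|u|^2-1)+|u|^2(|v|^2-1)$ shows that $uv$ is $r$-inner. For $\varphi$ as in \eqref{small} we have $0\leq w\varphi\in\cP([-r',r'])$, so
$$
\int|uv|\varphi\leq\int|v|w\varphi\leq\frac{47}{48}\int w\varphi\leq\frac{47}{48}\cdot\frac{101}{100}\,\varepsilon\int\varphi.
$$
The factor $4747/4800$ is less than $1$, and iteration proves the lemma.
\end{proof}

We also need frequency cutoffs that are almost positive for a given weight.

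\begin{lem}\label{cutoff}
Let $r\in\cS$, let $b$ be a polynomial, and let $\varepsilon>0$. There are $l\geq r$ and $\chi:\cG\to[0,1]$, with $\chi(g)=1$ for $g\leq r$ and $\chi(g)=0$ for $g\not\leq l$, such that the multiplier $Cz^g=\chi(g)z^g$ satisfies
$$
2\re\langle bCf,b(I-C)f\rangle\geq-\varepsilon\|f\|^2\qquad(f\in L^2).
$$
\end{lem}

\begin{proof}
Choose $r'\geq r$ with $r'\geq\pm e$ for all $e\in\spec b$. For a positive integer $J$, put $l=Jr'$ and
$$
\chi(g)=J^{-1}\#\{j\in\{1,\dots,J\}:g\leq jr'\}.
$$
If $e\in\spec b$, then $g\leq jr'$ implies $g\pm e\leq(j+1)r'$. Hence $|\chi(g+e)-\chi(g)|\leq1/J$ for all $g$. So the operator $Df=bCf-C(bf)$ has norm at most $J^{-1}\sum_e|\hat b(e)|$. Now
$$
\langle bCf,b(I-C)f\rangle=\langle C(bf)+Df,(I-C)(bf)-Df\rangle,
$$
and $\langle C(bf),(I-C)(bf)\rangle\geq0$. It suffices to take $J$ large.
\end{proof}

Our model space will be generated by functions $h^i=\sum_{n\geq i}h_n^i$, $i\geq1$, made of widely separated blocks. The blocks of level $n$ have a common modulus, and their backward shifts behave like orthogonal copies of one another as long as the shifts are small. Larger shifts create errors. To control them, each level reproduces the modulus of the previous one with a slight damping. The damping is strong enough to make the series converge, and weak enough that the later levels together outweigh the errors.

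Fix $0<\gamma<1/16$ and put
$$
\rho_n=\Big(\frac n{n+1}\Big)^{1+\gamma}\in[1/4,1)\qquad(n\geq1).
$$

\begin{lem}\label{blocks}
There are elements $0=r_0\leq l_1\leq r_1\leq l_2\leq r_2\leq\cdots$ with $\cS=\bigcup_n[0,r_n]$, multipliers $C_n$, real polynomials $b_n$ with $b_1=1$, and polynomials $h_n^1,\dots,h_n^n$ with a common squared modulus $w_n$, such that the following hold for every $n\geq1$.
\begin{itemize}
\item[(a)] $C_n$ and $l_n$ are as in Lemma \ref{cutoff} for $r=r_{n-1}$, $b=b_n$ and $\varepsilon=4^{-n}/2$.
\item[(b)] If $f\in\cP([0,l_n])$, then $\spec(\bar fh_n^i)\subseteq[r_{n-1},r_n]\setminus[0,r_{n-1}]$.
\item[(c)] If $f\in\cP([0,l_n])$ and $f'\in\cP(\cS)$, then $\int h_n^i\overline{h_n^j}\,\bar ff'=\delta_{ij}\int b_n^2\bar ff'$.
\item[(d)] If $y\in\cP([0,r_{n-1}])$, then $\int\sqrt{w_n}\,|y|^2\leq4^{-n}\|y\|^2$.
\item[(e)] $\rho_nw_n+4^{-n}\leq b_{n+1}^2\leq\rho_nw_n+2\cdot4^{-n}$.
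\end{itemize}
\end{lem}

\begin{proof}
Enumerate $\cS$ as $s_1,s_2,\dots$. Since $\cS$ is not a group, it has a noninvertible element $\nu$. Suppose that $r_{n-1}$ and $b_n$ are given, and choose $C_n$ and $l_n$ as in (a). Take $r\in\cS$ with $r\geq l_n$ and $r\geq l_n-g$ for all $g\in\spec b_n^2$. Let $u$ be given by Lemma \ref{inner} for this $r$ and $\varepsilon=4^{-n}/\|b_n\|_\infty$. Using (R1) and (R2), choose $d_1,\dots,d_n$ successively so that $d_i-d_j+g$ is $r$-remote whenever $i\neq j$ and $g\in\spec|u|^2$. Put
$$
h_n^i=z^{t+d_i}ub_n,\qquad w_n=|u|^2b_n^2,
$$
where $t\in\cS$ is so large that every element of each $\spec h_n^i$ is $\geq l_n+r_{n-1}+\nu$. Let $r_n$ be an upper bound for these spectra and for $l_n$ and $s_n$.

If $f\in\cP([0,l_n])$, the spectrum of $\bar fh_n^i$ lies in $[r_{n-1}+\nu,r_n]$. This interval misses $[0,r_{n-1}]$ because $\nu\not\leq0$, which proves (b). In (c) we have $b_n^2\bar ff'\in\cP(\cS-r)$, while the spectrum of $z^{d_i-d_j}|u|^2-\delta_{ij}$ consists of $r$-remote elements. So (c) follows from (R3). For (d), apply \eqref{small} to $|y|^2\in\cP([-r,r])$. Finally, any real polynomial $b_{n+1}$ that is uniformly close enough to $(\rho_nw_n+\frac32\,4^{-n})^{1/2}$ satisfies (e).
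\end{proof}

It is essential that (c) places no upper bound on the spectrum of $f'$. This is the property that cannot be arranged in $\mathbb Z_+$.

By (c), $\|h_n^i\|^2=\int w_n=\|b_n\|^2$. So (e) gives
$$
(n+1)^{1+\gamma}\|b_{n+1}\|^2\leq n^{1+\gamma}\|b_n\|^2+2(n+1)^{1+\gamma}4^{-n},
$$
and therefore
\begin{equation}\label{decay}
\|b_n\|^2=O(n^{-1-\gamma}).
\end{equation}
By (b), blocks of different levels have disjoint spectra in $\cS$. Thus
$$
h^i=\sum_{n\geq i}h_n^i\in H^2\qquad(i\geq1).
$$
For $p\in\cP(\cS)$ define
\begin{gather*}
\alpha_n(p)=\|b_nC_np\|^2,\qquad A_m(p)=\sum_{n\geq m}\alpha_n(p),\\
\beta_n(p)=\int(w_n+4^{-n})\,|(C_{n+1}-C_n)p|^2.
\end{gather*}
The numbers $\alpha_n$ will measure the main terms, and the numbers $\beta_n$ the errors. Since $\|C_np\|_\infty\leq\sum_g|\hat p(g)|$, it follows from \eqref{decay} that $A_m(p)<\infty$ and $n\alpha_n(p)\to0$.

\begin{lem}\label{energy}
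For all $p\in\cP(\cS)$ and $m\geq1$,
\begin{equation}\label{two}
\sum_{n\geq m}n\beta_n(p)\leq4\gamma A_m(p),\qquad A_m(p)\leq(1+2\gamma)A_{2m}(p).
\end{equation}
\end{lem}

\begin{proof}
We omit $p$ from the notation. Let $f=C_{n+1}p$ and $q=(C_{n+1}-C_n)p$. Since $l_n\leq r_n$, we have $C_nC_{n+1}=C_n$. So $C_nf=C_np\in\cP([0,l_n])$ and $(I-C_n)f=q$. By (c) and then (a),
\begin{align*}
\int w_n|f|^2&=\alpha_n+2\re\langle b_nC_nf,b_n(I-C_n)f\rangle+\int w_n|q|^2\\
&\geq\alpha_n-\tfrac12\,4^{-n}\|f\|^2+\int w_n|q|^2.
\end{align*}
Using (e), together with $1/4\leq\rho_n\leq1$ and $\|q\|\leq\|f\|$, we obtain
\begin{equation}\label{rec}
\alpha_{n+1}\geq\rho_n\int w_n|f|^2+4^{-n}\|f\|^2\geq\rho_n\alpha_n+\tfrac14\beta_n.
\end{equation}
Now $(n+1)\rho_n=n(1+1/n)^{-\gamma}\geq n-\gamma$, so
$$
\tfrac14n\beta_n\leq(n+1)\alpha_{n+1}-n\alpha_n+\gamma\alpha_n.
$$
Summing over $n\geq m$ and using $n\alpha_n\to0$ gives the first inequality.

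By \eqref{rec}, the sequence $n^{1+\gamma}\alpha_n$ is nondecreasing. Let $\tau$ be its value at $n=2m$. Then $A_m-A_{2m}\leq\tau m^{-\gamma}$, while
$$
A_{2m}\geq\tau\sum_{n\geq2m}n^{-1-\gamma}\geq\frac{\tau}{\gamma(2m)^{\gamma}}.
$$
Hence $A_m-A_{2m}\leq2^\gamma\gamma A_{2m}\leq2\gamma A_{2m}$.
\end{proof}

For a sequence $\bp=(p_1,p_2,\dots)$ in $\cP(\cS)$ with finitely many nonzero terms, put
$$
x(\bp)=P\sum_i\bar p_ih^i,\qquad E_m(\bp)=\sum_{n\geq m}\sum_{i\leq n}\alpha_n(p_i)=\sum_iA_{\max(i,m)}(p_i).
$$
The map $\bp\mapsto x(\bp)$ is conjugate linear, and
\begin{equation}\label{shift}
\lambda(s)^*x(\bp)=x(z^s\bp)\qquad(s\in\cS).
\end{equation}
The following estimate is the key to the construction. Let $\theta=4\sqrt\gamma<1$.

\begin{lem}\label{key}
For every $\bp$,
\begin{equation}\label{norm}
(1-\theta)^2\sum_iA_i(p_i)\leq\|x(\bp)\|^2\leq(1+\theta)^2\sum_iA_i(p_i).
\end{equation}
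Moreover, if $s\in[0,r_{m-1}]$, then $\|\lambda(s)^*x(\bp)\|^2\geq(1-\theta)^2E_m(\bp)$.
\end{lem}

\begin{proof}
Write $x=x(\bp)$ and $E_m=E_m(\bp)$. No element of the spectrum of $(I-C_{n+1})p_i$ is $\leq r_n$, whereas every element of $\spec h_n^i$ is. Hence $P\big(\overline{(I-C_{n+1})p_i}\,h_n^i\big)=0$. With $q_{n,i}=(C_{n+1}-C_n)p_i$, and in view of (b), we therefore have $x=\sum_n(y_n+e_n)$, where
$$
y_n=\sum_{i\leq n}\overline{C_np_i}\,h_n^i,\qquad e_n=P\sum_{i\leq n}\overline{q_{n,i}}\,h_n^i.
$$
Both $y_n$ and $e_n$ lie in $\cP([0,r_n])$. By (b) the $y_n$ are mutually orthogonal, and by (c) $\|y_n\|^2=\sum_{i\leq n}\alpha_n(p_i)$. So $Y_m=\sum_{n\geq m}y_n$ satisfies $\|Y_m\|^2=E_m$.

We claim that
\begin{equation}\label{error}
\Big\|\sum_{n\geq m}e_n\Big\|\leq\theta\sqrt{E_m}.
\end{equation}
Put $Q_n=\sum_{i\leq n}|q_{n,i}|$ and $\sigma_n=\big(\int(w_n+4^{-n})Q_n^2\big)^{1/2}$. The Cauchy--Schwarz inequality gives $\sigma_n^2\leq n\sum_{i\leq n}\beta_n(p_i)$. So, by \eqref{two},
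\begin{equation}\label{sigma}
\sum_{n\geq m}\sigma_n^2\leq\sum_i\ \sum_{n\geq\max(i,m)}n\beta_n(p_i)\leq4\gamma E_m.
\end{equation}
Split $e_n=e_n'+e_n''$, where $e_n'$ has spectrum in $[0,r_n]\setminus[0,r_{n-1}]$ and $e_n''$ has spectrum in $[0,r_{n-1}]$. The $e_n'$ are mutually orthogonal, and $\|e_n'\|\leq\|\sqrt{w_n}\,Q_n\|\leq\sigma_n$. For the other part, the inequality $w_n/(w_n+4^{-n})\leq2^n\sqrt{w_n}$ and (d) give
\begin{align*}
\|e_n''\|^2=\langle e_n,e_n''\rangle&\leq\int\sqrt{w_n}\,Q_n|e_n''|\\
&\leq\sigma_n\Big(\int\frac{w_n}{w_n+4^{-n}}|e_n''|^2\Big)^{1/2}\leq2^{-n/2}\sigma_n\|e_n''\|.
\end{align*}
Consequently
$$
\Big\|\sum_{n\geq m}e_n\Big\|\leq\Big(\sum_{n\geq m}\sigma_n^2\Big)^{1/2}+\sum_{n\geq m}2^{-n/2}\sigma_n\leq2\Big(\sum_{n\geq m}\sigma_n^2\Big)^{1/2},
$$
and \eqref{error} follows from \eqref{sigma}. Taking $m=1$ proves \eqref{norm}.

Now let $s\in[0,r_{m-1}]$. By (b), the spectrum of $Y_m$ lies in $s+\cS$ and misses $[0,r_{m-1}]$. Thus $Y_m$ is in the range of $\lambda(s)$, and it is orthogonal to $y_n+e_n$ for $n<m$. By \eqref{error},
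$$
\|\lambda(s)^*x\|\sqrt{E_m}\geq|\langle x,Y_m\rangle|=\Big|E_m+\Big\langle\sum_{n\geq m}e_n,Y_m\Big\rangle\Big|\geq(1-\theta)E_m.
$$
This is the last assertion.
\end{proof}

\begin{theo}\label{wild}
Suppose that $\cS$ is not almost totally ordered, and let $\varepsilon>0$. There is a model space $K\subseteq H^2$ such that $\pi=\lambda_K$ has the following properties.
\begin{itemize}
\item[(i)] There is an invertible $W:K\oplus K\to K$ with $\|W\|,\|W^{-1}\|\leq1+\varepsilon$ and $W^*\pi(s)=(\pi(s)\oplus\pi(s))W^*$ for all $s$. In particular, $\pi$ is paradoxical.
\item[(ii)] Every $\pi(s)$ is surjective.
\item[(iii)] The invariant subspace $H^2\ominus K$ is nonzero and contains no nonzero bounded function.
\end{itemize}
\end{theo}

\begin{proof}
Let $K$ be the closure of the space of all $x(\bp)$. It contains $h^1\neq0$, so it is a model space by \eqref{shift}.

(i) Given $\bp$ and $\bp'$, let $\bp''=(p_1,p_1',p_2,p_2',\dots)$. By \eqref{two},
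$$
(1+2\gamma)^{-1}A_i\leq A_{2i}\leq A_{2i-1}\leq A_i.
$$
So $E_1(\bp'')=\sum_i\big(A_{2i-1}(p_i)+A_{2i}(p_i')\big)$ satisfies
$$
(1+2\gamma)^{-1}\big(E_1(\bp)+E_1(\bp')\big)\leq E_1(\bp'')\leq E_1(\bp)+E_1(\bp').
$$
By \eqref{norm}, the formula $W\big(x(\bp)\oplus x(\bp')\big)=x(\bp'')$ therefore defines a linear map that is bounded above and below. Its domain and range are dense. It extends to an invertible operator from $K\oplus K$ onto $K$, with
$$
\|W\|,\ \|W^{-1}\|\leq\frac{1+\theta}{1-\theta}\sqrt{1+2\gamma}.
$$
This is at most $1+\varepsilon$ if $\gamma$ was chosen small enough. By \eqref{shift}, $W(\pi(s)^*\oplus\pi(s)^*)=\pi(s)^*W$, and (i) follows on taking adjoints.

(ii) Choose $m$ with $s\leq r_{m-1}$. Since $\max(i,m)\leq2^mi$, repeated use of \eqref{two} gives $E_m(\bp)\geq(1+2\gamma)^{-m}E_1(\bp)$. By Lemma \ref{key}, $\pi(s)^*=\lambda(s)^*|_K$ is bounded below. So $\pi(s)$ is onto.

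(iii) If $\nu\in\cS$ is noninvertible, then $\lambda(\nu)^*1=0$. So $1\notin K$ by (ii), and $H^2\ominus K\neq\{0\}$. Let $\psi\in H^2\ominus K$ be bounded. Then $z^s\psi\perp h^1$ for all $s\in\cS$, that is, $P(\bar\psi h^1)=0$. For the polynomials $p_k$ in \eqref{fejer} we get $P(\bar p_kh^1)\to0$, and hence $A_1(p_k)\to0$ by \eqref{norm}. Thus $b_nC_n\psi=0$ for every $n$. As $b_n$ has no zeros, $\hat\psi$ vanishes on every $[0,r_{n-1}]$. Therefore $\psi=0$.
\end{proof}

\section{The Dichotomy for Commutative Semigroups}

We can now combine the two preceding sections.

\begin{theo}\label{main}
For a countable unital commutative semigroup $\cS$ with cancellation, the following are equivalent.
\begin{itemize}
\item[(i)] $\cS$ is almost totally ordered.
\item[(ii)] There is $s_0\in\cS$ such that $\pi(s_0)\eta\in\cA_\pi\xi$ for all frame vectors $\xi,\eta$ of every frame representation $\pi$.
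\item[(iii)] For all frame vectors $\xi,\eta$ of every frame representation $\pi$, there are $s\in\cS$ and $A\in\pi(\cS)'$ with $\pi(s)\eta=A\xi$.
\item[(iv)] Every frame representation by surjective operators is central.
\item[(v)] For every frame representation $\pi$ by surjective operators, $\cA_\pi$ is maximal abelian.
\item[(vi)] No frame representation by surjective operators is paradoxical.
\item[(vii)] Every nonzero closed invariant subspace of the regular representation contains a nonzero bounded function.
\end{itemize}
\end{theo}

\begin{proof}
By Lemma \ref{half} and Theorem \ref{tame}, (i) implies (ii), (iv), (v) and (vii). Clearly (ii) implies (iii). By Theorem \ref{wild}, each of (vi) and (vii) implies (i). It remains to show that each of (iii), (iv) and (v) implies (vi).

Let $\pi$ be a paradoxical frame representation by surjective operators on $H$. Then $\pi\oplus\pi$ has a frame vector $\xi\oplus\eta$, and $\xi$ and $\eta$ are frame vectors for $\pi$. Suppose that $\pi(s)\eta=A\xi$ with $A\in\pi(\cS)'$. The operator $x\oplus y\mapsto Ax-\pi(s)y$ then vanishes on the orbit of $\xi\oplus\eta$, and hence on $H\oplus H$. So $\pi(s)=0$, which is impossible. Thus (iii) fails, and the case $s=0$ shows that (iv) fails. Finally, $\pi(\cS)'$ is isomorphic to the commutant $M_2(\pi(\cS)')$ of $\pi\oplus\pi$. So it is not abelian, and (v) fails.
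\end{proof}

The failure of (vii) for the bidisc is due to Rudin \cite{Ru}. Theorem \ref{main} identifies all the semigroups for which this phenomenon occurs. The order condition is easy to test.

\begin{exam}\label{polydisc}
Let $\cS$ be a subsemigroup of $\mathbb Z_+^k$, or of the direct sum of countably many copies of $\mathbb Z_+$, that contains two linearly independent elements. Then some $d\in\cG$ has both a positive and a negative coordinate. For every $r$, a large multiple of $d$ is $r$-remote. So $\cS$ has a paradoxical frame representation. This applies, for instance, to the multiplicative semigroup of positive integers.
\end{exam}

\begin{exam}
A subsemigroup $\cS$ of $[0,\infty)$ is almost totally ordered exactly when it contains all sufficiently large elements of $\cG$. So $\mathbb Q_+$ and its finitely generated subsemigroups satisfy the conditions of Theorem \ref{main}. The semigroup generated by the reciprocals of the primes does not. Indeed, for a finite set $F$ of primes, let $g=-1+\sum_{p\in F}(p-1)/p$. These elements of $\cG$ are arbitrarily large. If $g=\sum_pn_p/p$ with $n_p\in\mathbb Z_+$, then $n_p\equiv-1\pmod p$ for $p\in F$, so the sum is at least $g+1$. Hence $g\notin\cS$.
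\end{exam}

For commuting tuples and the polydisc we obtain the following.

\begin{coro}\label{tuples}
Let $k\geq2$ and $\varepsilon>0$.
\begin{itemize}
\item[(i)] There are commuting surjective contractions $T_1,\dots,T_k$ and vectors $\xi_t$, $t\in\mathbb C$, such that the families $\{T_1^{n_1}\cdots T_k^{n_k}\xi_t:n_j\geq0\}$ are pairwise disjoint frames.
\item[(ii)] There is a nonzero quotient module $Q$ of $H^2(\mathbb D^k)$ that is similar to $Q\oplus Q$, through an operator $X$ with $\|X\|\|X^{-1}\|\leq1+\varepsilon$.
\item[(iii)] There are nonzero quotient modules $Q_1,Q_2$ of $H^2(\mathbb D^k)$ that are similar through an operator $X$ with $\|X\|\|X^{-1}\|\leq1+\varepsilon$, and that satisfy $|\langle f_1,f_2\rangle|\leq\varepsilon\|f_1\|\|f_2\|$ for all $f_j\in Q_j$.
\end{itemize}
\end{coro}

\begin{proof}
By Example \ref{polydisc}, Theorem \ref{wild} applies to $\mathbb Z_+^k$. We use it with a sufficiently small number in place of $\varepsilon$. This gives (ii) with $Q=K$. For (i), let $\xi\oplus\eta$ be a frame vector for $\pi\oplus\pi$ and put $\xi_t=\xi+t\eta$. If $t\neq t'$, then $\xi_t\oplus\xi_{t'}$ is the image of $\xi\oplus\eta$ under an invertible scalar matrix, so it is again a frame vector. For (iii), let $Q_1=W(K\oplus0)$ and $Q_2=W(0\oplus K)$. These are model spaces, and the map $W(x\oplus0)\mapsto W(0\oplus x)$ intertwines the operators $\lambda(s)^*$. Its adjoint is the required similarity. Both estimates hold because $\|W^*W-I\|$ is small.
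\end{proof}

\begin{rem}
Corollary \ref{tuples} is sharp in two respects. First, $X$ cannot be unitary, since unitarily equivalent quotient modules of $H^2(\mathbb D^k)$ coincide \cite{DF}. Second, every finite multiple of a paradoxical $\pi$ is a frame representation, but an infinite multiple of a representation of $\mathbb Z_+^k$ never is. To see this, suppose that $\Theta$ is the analysis operator of a frame vector for $\pi\oplus\pi\oplus\cdots$. Let $x_j$ be the copy of a fixed unit vector in the $j$th summand. For each generator $e_i$ of $\mathbb Z_+^k$, the norm $\|\lambda(ne_i)^*\Theta x_j\|$ is at most a constant times $\|\lambda(ne_i)^*\Theta x_1\|$. So it tends to $0$ as $n\to\infty$, uniformly in $j$. The weakly null sequence $(\Theta x_j)$ is therefore precompact, and so it tends to $0$ in norm. This contradicts the lower frame bound.
\end{rem}

\begin{rem}\label{gap}
The algebra $\cA_\lambda$ is maximal abelian for every $\cS$ considered here. Indeed, if $A\in\lambda(\cS)'$ and $\psi=A1$, then $\|p\psi\|\leq\|A\|\|p\|$ for $p\in\cP(\cS)$, and by translation for all polynomials. So $\psi\in H^\infty$ and $A=\lambda(\psi)$. Thus all model spaces are co-hyperinvariant in the sense of \cite{BHKLL}, including those of Theorem \ref{wild}. Co-hyperinvariance is necessary for centrality, as shown in \cite[Theorem 2.7]{BHKLL}, but it is not sufficient. The argument for sufficiency in \cite[Lemma 2.6]{BHKLL} treats a Bessel vector of a compression of $\lambda$ as a Bessel vector of $\lambda$, which it need not be. Theorem \ref{tame}(i) is a substitute for that step, and Theorem \ref{main} says exactly when the substitute is available.
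\end{rem}

\begin{rem}
The delay in Theorem \ref{main}(ii) and the surjectivity in (iv)--(vi) cannot be omitted. The semigroup
$$
(\mathbb Z_+^2\times\{0\})\cup(\mathbb Z^2\times\{1,2,\dots\})
$$
is almost totally ordered, with $c_0=(0,0,1)$. A paradoxical frame representation of $\mathbb Z_+^2\times\{0\}$ extends to it by zero. More generally, a frame representation of a subsemigroup that contains all divisors of its elements extends by zero. So if all frame representations of $\cS$ are central, every such subsemigroup must be almost totally ordered. We do not claim the converse.
\end{rem}

\end{document}
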